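\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\rd{{\mathbb R^d}}
\def\vp{\varphi}
\def\ls{\lesssim}
\def\SA{{\mathbb A}}
\def\WA{{\mathbb{WA}}}
\def\cf{{\mathcal F}}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Weak Type Problem of Muckenhoupt and Wheeden for Singular Integrals and Musielak-Orlicz Functions
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25, 46E30.
\endgraf {\it Key words and phrases}. Weak type inequality, Muckenhoupt weight, matrix weight, anisotropic Musielak-Orlicz function, Hilbert transform, Lusin area function.}}
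\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad Let $p\in(1,\infty)$ and let $w$ be a positive measurable function. In 1977, Muckenhoupt and Wheeden raised the problem of deciding when $f\mapsto w^{1/p}T(w^{-1/p}f)$ is of weak type $(p,p)$, where $T$ is the maximal operator or the Hilbert transform. Sweeting solved it for the maximal operator, where the answer is a class $A_p^*$ strictly larger than $A_p$. This paper solves it for the Hilbert transform and for the system of Riesz transforms: the answer is exactly $A_p$. The same is proved for matrix weights and, more generally, for anisotropic Musielak-Orlicz functions, for which the strong type inequality for Calder\'on-Zygmund operators is also established. For the Lusin area function, the answer is $A_p^*$ if $p\le2$ and $A_p$ if $p>2$.}
\end{minipage}
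\end{center}

\section{Introduction}\label{s1}

Let $p\in(1,\infty)$. By the theorems of Muckenhoupt \cite{m72} and of Hunt, Muckenhoupt and Wheeden \cite{hmw73}, the Hardy-Littlewood maximal operator $M$ and the Hilbert transform $H$ are bounded on $L^p(w)$ precisely when $w\in A_p$. The same class governs the weak type inequalities in which $w$ is used as a measure. In 1977, Muckenhoupt and Wheeden \cite{mw77} studied a second weak type inequality, in which $w$ is used as a multiplier:
\begin{equation}\label{MW}
\left|\left\{x\in\rn:\ w(x)|Tf(x)|^p>\lambda\right\}\right|
\le\frac C\lambda\int_\rn|f(x)|^pw(x)\,dx,\qquad \lambda\in(0,\infty).
\end{equation}
For $T=M$ and $T=H$, the condition $w\in A_p$ is sufficient, by Chebyshev's inequality. However, \eqref{MW} holds for $M$ with $w(x)=|x|^{-n}$, which is not even locally integrable. Muckenhoupt and Wheeden obtained necessary conditions for both operators and left open the problem of characterizing the weights.

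Their work led to the mixed weak type inequalities of Sawyer \cite{s85}; see also \cite{cmp05,lop19}. More recently, \eqref{MW} was adopted as the form of the weak type inequality for matrix weights \cite{cimpr21}, and its dependence on the $A_p$ constant was studied in \cite{cs25,llor24}. Sweeting \cite{sw24} solved the problem for $T=M$ and $p>1$. He proved that \eqref{MW} is then equivalent to the condition $w\in A_p^*$, that is,
$$\sup_Q\frac{\|w\chi_Q\|_{L^{1,\infty}}}{|Q|}
\left(\frac1{|Q|}\int_Qw^{1-p'}\right)^{p-1}<\infty.$$
As far as we know, no characterization was available for the Hilbert transform, for square functions, or for matrix weights.

Both sides of \eqref{MW} are expressed through the Musielak-Orlicz function $\vp(x,t):=w(x)t^p$. Liang, Huang and Yang \cite[Theorem 2.7]{lhy12}, working with the uniform Muckenhoupt condition of Ky \cite{ky14}, estimated operators in Musielak-Orlicz spaces by means of the formula
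\begin{equation}\label{cake}
\int_\rn\vp(x,|F(x)|)\,dx\sim\int_0^\infty\int_{\{|F|>t\}}\vp(x,t)\,dx\,\frac{dt}t.
\end{equation}
Their idea is to give each level $t$ its own weight $\vp(\cdot,t)$, to prove estimates which are uniform over these weights, and to pass between levels by the lower and the upper type of $\vp$.

We apply this idea to \emph{anisotropic} functions $\vp(x,\xi)$ with $\xi\in\rd$, so that the weights are indexed by vectors. Such functions arise in partial differential equations \cite{cgsw21}, and H\"ast\"o \cite{h23} proved a Jensen inequality for them as a first step towards their harmonic analysis. They include matrix weights, whose strong type theory is due to Treil and Volberg \cite{tv97}, Nazarov and Treil \cite{nt97}, Volberg \cite{v97}, and Christ and Goldberg \cite{cg01,g03}. For $d=1$, strong type estimates under conditions of Muckenhoupt type go back to Diening \cite{d05}; see \cite{adko26,l26,n24} for recent progress. The latter works concern lattices of scalar functions and do not treat \eqref{MW}.

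Our main result, Theorem \ref{main} below, says that the weak type inequality for the Riesz transforms, the strong type inequality for all Calder\'on-Zygmund operators, and a Muckenhoupt condition on $\vp$ are equivalent. For weights, and for every $p\in(1,\infty)$, our results give the following.
\begin{enumerate}
\item[(a)] Inequality \eqref{MW} holds for the Hilbert transform, or for all the Riesz transforms if $n\ge2$, if and only if $w\in A_p$. The same is true for matrix weights (Corollary \ref{corMW}).
\item[(b)] Sweeting's theorem extends to matrix weights (Theorem \ref{maxthm}).
\item[(c)] For the Lusin area function, \eqref{MW} is equivalent to $w\in A_p^*$ if $p\le2$, and to $w\in A_p$ if $p>2$ (Theorem \ref{areathm}).
\end{enumerate}
We do not solve the problem for $p=1$, where neither $A_1$ nor $A_1^*$ is the answer (Remark \ref{endpoint}).

The rest of the paper has three sections.

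Section \ref{s2} introduces a strong and a weak Muckenhoupt condition for $\vp$. To each cube and each level it attaches a basis of $\rd$, and hence $d$ scalar weights (Proposition \ref{basis}). These bases take the place of the reducing matrices of \cite{v97,g03}. The use of reverse H\"older inequalities for $\vp$ and its conjugate follows Diening \cite{d05}.

Section \ref{s3} treats singular integrals. Sufficiency rests on the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{nptv17}. For necessity, we show that the weak type inequality forces the weights $\vp(\cdot,\xi)$ to be uniformly in $A_\infty$, which is the standing hypothesis of \cite{lhy12}. Indeed, suppose that such a weight exceeds $t$ times its median on a part of a cube of relative measure about $1/t$. Stein's $L\log L$ theorem \cite{st69} yields a bounded function whose transform has size $\log t$ there. The two sides of the inequality are then of order $(\log t)^p$ and $\log t$, which is impossible for large $t$. The section ends with a variant under H\"ast\"o's local condition (Theorem \ref{local}).

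Section \ref{s4} treats the maximal function and the area function. The positive result for $p\le2$ comes from a version of \eqref{cake} for weak $L^1$ (Lemma \ref{weakcake}).

We end the introduction by fixing notation. We write $a\ls b$ if $a\le Cb$, where $C$ may depend on $n$, $d$, the operator and the constants in the hypotheses, but not on cubes, vectors, levels or test functions; $a\sim b$ means $a\ls b\ls a$. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, $aQ$ is the concentric dilate, and $f_Q$ is the mean of $f$ over $Q$. For $h\ge0$, put
$$\langle h\rangle_{s,Q}:=\big((h^s)_Q\big)^{1/s},\qquad
\|h\|_{1,\infty}:=\sup_{\lambda>0}\lambda|\{h>\lambda\}|,\qquad
[h]_Q:=\frac{\|h\chi_Q\|_{1,\infty}}{|Q|}.$$
Directly from the definition,
\begin{equation}\label{sup}
\Big\|\sup_kh_k\Big\|_{1,\infty}\le\sum_k\|h_k\|_{1,\infty}.
\end{equation}
A family $\cf$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cf$, with $|Q|\ls|E_Q|$. For such a family and $s\in(0,1)$,
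\begin{equation}\label{sparse}
\sum_{Q\in\cf}|Q|\langle h\rangle_{s,Q}\ls\int_\rn\big(M(h^s)\big)^{1/s}\ls\int_\rn h.
\end{equation}
By $L_c^\infty$ we denote the bounded measurable functions $\rn\to\rd$ with compact support. Scalar linear operators act on them componentwise.

\section{Preliminaries}\label{s2}

Subsection \ref{s2.1} contains the definitions. Subsection \ref{s2.2} studies the weights $\vp(\cdot,\xi)$, and Subsection \ref{s2.3} constructs the bases attached to a level.

\subsection{Anisotropic growth functions}\label{s2.1}

\begin{defn}\label{growth}
Let $1<p\le q<\infty$. A function $\vp:\rn\times\rd\to[0,\infty)$ is an \emph{anisotropic growth function of lower type $p$ and upper type $q$} if
\begin{enumerate}
\item[(i)] $\vp(\cdot,\xi)$ is measurable for every $\xi$;
\item[(ii)] for every $x$, the function $\vp(x,\cdot)$ is convex and even, and vanishes exactly at $0$;
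\item[(iii)] there is $L\ge1$ with $\vp(x,t\xi)\le L\max\{t^p,t^q\}\vp(x,\xi)$ for all $x$, $\xi$ and $t\in(0,\infty)$.
\end{enumerate}
\end{defn}

From now on, $\vp$ is such a function. No local integrability in $x$ is assumed. We have
\begin{equation}\label{lower}
\vp(x,t\xi)\ge L^{-1}t^p\vp(x,\xi)\quad\text{for } t\in[1,\infty).
\end{equation}
Also, by convexity and (iii), every convergent sum with $\sum_\nu|c_\nu|\ls1$ satisfies
\begin{equation}\label{convex}
\vp\Big(x,\sum_\nu c_\nu\xi_\nu\Big)\ls\sum_\nu|c_\nu|\vp(x,\xi_\nu).
\end{equation}
Let $\vp^*(x,\eta):=\sup_\xi\{\xi\cdot\eta-\vp(x,\xi)\}$. We write $\vp(f)$ for the function $x\mapsto\vp(x,f(x))$, and
$$w_\xi:=\vp(\cdot,\xi),\qquad\sigma_\eta:=\vp^*(\cdot,\eta).$$
The following facts are standard.

\begin{lem}\label{dual}
{\rm(i)} The function $\vp^*$ is an anisotropic growth function of lower type $q'$ and upper type $p'$, and $\vp^{**}=\vp$.

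{\rm(ii)} For every locally integrable $F:\rn\to\rd$,
$$\int_\rn\vp^*(F)=\sup_{g\in L_c^\infty}\int_\rn\big(F\cdot g-\vp(g)\big),$$
and the same holds with $\vp$ and $\vp^*$ interchanged.
\end{lem}

\begin{proof}
(i) The quotient $\vp(x,\xi)/|\xi|$ tends to $\infty$ as $|\xi|\to\infty$ and to $0$ as $\xi\to0$. Hence $\vp^*(x,\cdot)$ is finite and vanishes only at $0$. It is convex and even, and $\vp^{**}=\vp$ by convex duality. Put $\tau:=(Lt)^{1/(p-1)}$ if $t\ge1$, and $\tau:=(Lt)^{1/(q-1)}$ if $t\le1/L$. In both cases $\vp(x,\tau\xi)\ge t\tau\vp(x,\xi)$. Substituting $\tau\xi$ for $\xi$ in the supremum gives $\vp^*(x,t\eta)\le t\tau\vp^*(x,\eta)$. This proves the type conditions, the range $t\in(1/L,1)$ being trivial.

(ii) Young's inequality gives ``$\ge$''. Let $\{\zeta_k\}_{k\ge0}$ be dense in $\rd$, with $\zeta_0=0$. For $|x|\le N$, let $g_N(x)$ be the first of $\zeta_0,\dots,\zeta_N$ which maximizes $F(x)\cdot\zeta-\vp(x,\zeta)$ among these vectors, and let $g_N(x):=0$ otherwise. Then $0\le F\cdot g_N-\vp(g_N)\uparrow\vp^*(F)$, which gives ``$\le$''.
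\end{proof}

For a cube $Q$ and $\xi\in\rd$, let
$$\Gamma_Q(\xi):=\inf\left\{\frac1{|Q|}\int_Q\vp(f):\ f\in L_c^\infty,\ f_Q=\xi\right\}.$$
This is a convex and even function of $\xi$. By Lemma \ref{dual}(ii) with $F=\eta\chi_Q$,
\begin{equation}\label{gstar}
(\sigma_\eta)_Q=\sup_{\xi\in\rd}\{\xi\cdot\eta-\Gamma_Q(\xi)\}.
\end{equation}

\begin{defn}\label{classes}
We write $\vp\in\SA$ if $(w_\xi)_Q\le C\,\Gamma_Q(\xi)$, and $\vp\in\WA$ if $[w_\xi]_Q\le C\,\Gamma_Q(\xi)$, with $C$ independent of $Q$ and $\xi$.
\end{defn}

Thus $\SA\subset\WA$, and $\vp\in\SA$ is the Jensen inequality $\int_Q\vp(x,f_Q)\,dx\le C\int_Q\vp(f)$. There are two basic examples.

If $d=1$ and $\vp(x,\xi)=w(x)|\xi|^p$, then $\Gamma_Q(\xi)=|\xi|^p((w^{1-p'})_Q)^{1-p}$, by H\"older's inequality and its converse. Hence $\SA$ and $\WA$ become $A_p$ and $A_p^*$.

If $W$ is a measurable function whose values are positive definite matrices, and $\vp(x,\xi)=|W(x)^{1/p}\xi|^p$, then $\vp\in\SA$ means that the operators $f\mapsto f_Q\chi_Q$ are uniformly bounded on $L^p(W)$. This is the matrix $A_p$ condition; see \cite{nt97,g03}. Complex matrices are included by regarding $\mathbb C^k$ as $\rr^{2k}$.

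\subsection{The weights $w_\xi$ and $\sigma_\eta$}\label{s2.2}

For a measurable $w:\rn\to(0,\infty)$, the \emph{median} $m_Q(w)$ is the least $\lambda$ such that $|\{x\in Q:\ w(x)>\lambda\}|\le|Q|/2$. Each of the sets $\{w\le m_Q(w)\}$ and $\{w\ge m_Q(w)\}$ fills at least half of $Q$. In particular,
\begin{equation}\label{med}
m_Q(w)\le2[w]_Q.
\end{equation}

\begin{lem}\label{ainf}
Let $w:\rn\to(0,\infty)$ be measurable and let $A,t\in(1,\infty)$.

{\rm(i)} If $w_Q\le Am_Q(w)$ for all $Q$, then $\langle w\rangle_{r,Q}\le Cw_Q$ for all $Q$, where $r>1$ and $C$ depend only on $n$ and $A$.

{\rm(ii)} If, for all $Q$,
$$[w]_Q\le Am_Q(w)\quad\text{and}\quad t\,|\{x\in Q:\ w(x)>tm_Q(w)\}|\le2^{-n-3}A^{-1}|Q|,$$
then $w_Q\le2t\,m_Q(w)$ for all $Q$.
\end{lem}

\begin{proof}
In (i), the set where $w\le w_Q/(2A)$ fills at most half of $Q$. This is one of the standard forms of the $A_\infty$ condition, and it implies the reverse H\"older inequality; see \cite[Theorem 7.3.3]{gr14}.

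For (ii), write $m_Q:=m_Q(w)$. Let the children of $Q$ be its maximal dyadic subcubes $P$ with $m_P>tm_Q$. If $\widehat P$ is the dyadic parent of a child $P$, then, by \eqref{med},
$$m_P\le2[w]_P\le2^{n+1}[w]_{\widehat P}\le2^{n+1}At\,m_Q.$$
Moreover, $w>tm_Q$ on at least half of $P$. Therefore
$$\sum_Pm_P|P|\le2^{n+2}At\,m_Q\,|\{x\in Q:\ w(x)>tm_Q\}|\le\frac12m_Q|Q|,$$
and in particular $\sum_P|P|\le|Q|/2$. By the Lebesgue density theorem, $w\le tm_Q$ almost everywhere in $Q$ outside the children. Repeat the construction in each child, and so on. Almost every point lies in only finitely many generations, so $\int_Qw\le t\sum_{k\ge0}2^{-k}m_Q|Q|$.
\end{proof}

Let $\xi\ne0$, $G:=\{x\in Q:\ w_\xi(x)\le m_Q(w_\xi)\}$ and $f:=\xi\chi_G|Q|/|G|$. Using $f$ and $3^nf$ as competitors, we obtain, for every $\vp$,
\begin{equation}\label{test}
\Gamma_Q(\xi)+\Gamma_{3Q}(\xi)\ls m_Q(w_\xi).
\end{equation}

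\begin{lem}\label{frozen}
Let $\vp\in\WA$. There is $r>1$ such that the following hold uniformly in $Q$ and in $\xi,\eta\ne0$.

{\rm(i)} $[w_\xi]_{3Q}\ls m_Q(w_\xi)\sim[w_\xi]_Q\sim\Gamma_Q(\xi)$.

{\rm(ii)} $\langle\sigma_\eta\rangle_{r,Q}\ls(\sigma_\eta)_Q<\infty$.

{\rm(iii)} $\vp\in\SA$ if and only if $(w_\xi)_Q\ls m_Q(w_\xi)$. In that case $\langle w_\xi\rangle_{r,Q}\ls\Gamma_Q(\xi)$.
\end{lem}

\begin{proof}
Part (i) follows from Definition \ref{classes}, \eqref{test} and \eqref{med}. Part (iii) follows from (i) and Lemma \ref{ainf}(i).

For (ii), choose a constant $A\ge1$ so large that $w_\xi>A\Gamma_Q(\xi)$ on at most a quarter of $Q$, for all $Q$ and $\xi$. Given $\xi$ and $\eta$, there is then a point $x\in Q$ with $w_\xi(x)\le A\Gamma_Q(\xi)$ and $\sigma_\eta(x)\le m_Q(\sigma_\eta)$. Young's inequality at this point gives
$$\xi\cdot\eta\le\vp(x,\xi/A)+\vp^*(x,A\eta)\le\Gamma_Q(\xi)+Cm_Q(\sigma_\eta).$$
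By \eqref{gstar}, $(\sigma_\eta)_Q\le Cm_Q(\sigma_\eta)$, and Lemma \ref{ainf}(i) applies.
\end{proof}

\subsection{Bases attached to a level}\label{s2.3}

\begin{prop}\label{basis}
Let $\vp\in\WA$. There is $s\in(0,1)$ with the following property. For every cube $Q$ and every $\lambda\in(0,\infty)$, there is a basis $\xi_1,\dots,\xi_d$ of $\rd$, with dual basis $\eta_1,\dots,\eta_d$, such that, for each $i$,
\begin{enumerate}
\item[\rm(i)] $\Gamma_Q(\xi_i)\le\lambda$;
\item[\rm(ii)] $(|f\cdot\eta_i|)_Q\ls1$ whenever $\langle\vp(f)\rangle_{s,Q}\le\lambda$;
\item[\rm(iii)] if $\vp\in\SA$, then $(|g\cdot\xi_i|)_Q\ls\lambda$ whenever $\langle\vp^*(g)\rangle_{s,Q}\le\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{frozen}(i), the convex even function $\Gamma_Q$ is finite and vanishes only at $0$. Hence $K:=\{\xi:\ \Gamma_Q(\xi)\le\lambda\}$ is the unit ball of a norm on $\rd$. By Auerbach's lemma, there is a basis $\xi_i\in K$ whose dual basis satisfies $|\xi\cdot\eta_i|\le1$ for all $\xi\in K$. This gives (i).

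If $\xi\in K$, then $\lambda\xi\cdot\eta_i\le\lambda$. If $\xi\notin K$, then $\xi=\tau\xi'$ with $\tau>1$ and $\Gamma_Q(\xi')=\lambda$, so that $\lambda\xi\cdot\eta_i\le\tau\lambda\le\Gamma_Q(\xi)$. Thus \eqref{gstar} gives $(\sigma_{\lambda\eta_i})_Q\le\lambda$. Put $a:=\vp(f)$ and $b:=\sigma_{\lambda\eta_i}$. By Lemma \ref{frozen}(ii), $\langle b\rangle_{r,Q}\ls\lambda$. We claim that, pointwise,
\begin{equation}\label{young}
\lambda|f\cdot\eta_i|\ls a^{1/p}b^{1/p'}+b.
\end{equation}
Where $a\le b$, this is Young's inequality. Where $a>b$, put $\tau:=(a/b)^{1/p}$. The lower type gives
$$\lambda|f\cdot\eta_i|\le\tau\big(\vp(f/\tau)+b\big)\le(L+1)\tau b,$$
which proves \eqref{young}. Define $s$ by $\frac1{ps}+\frac1{p'r}=1$; then $s<1$ because $r>1$. By H\"older's inequality,
$$\lambda(|f\cdot\eta_i|)_Q\ls\langle a\rangle_{s,Q}^{1/p}\langle b\rangle_{r,Q}^{1/p'}+b_Q\ls\lambda.$$
This is (ii).

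If $\vp\in\SA$, then $\langle w_{\xi_i}\rangle_{r,Q}\ls\lambda$ by (i) and Lemma \ref{frozen}(iii). The same argument, with $a:=\vp^*(g)$, $b:=w_{\xi_i}$, and with $q'$ and $\xi_i$ in place of $p$ and $\lambda\eta_i$, proves (iii) for another exponent $s<1$. We take the larger of the two exponents.
\end{proof}

For a sparse family $\cf$, let
$$\Lambda_\cf(f,g):=\sum_{Q\in\cf}\frac1{|Q|}\int_Q\int_Q|f(y)\cdot g(x)|\,dy\,dx.$$

\begin{cor}\label{form}
Let $\vp\in\SA$ and $f\in L_c^\infty$, and let $F$ be locally integrable. If, for some sparse family $\cf$, we have $\int_\rn|F\cdot g|\ls\Lambda_\cf(f,g)$ for all $g\in L_c^\infty$, then $\int_\rn\vp(F)\ls\int_\rn\vp(f)$.
\end{cor}

\begin{proof}
We may assume that $\vp(f)$ is integrable, and consider only those $g$ for which $\vp^*(g)$ is integrable. For $Q\in\cf$, apply Proposition \ref{basis} at the level $\lambda:=\langle\vp(f)+\vp^*(g)\rangle_{s,Q}$; cubes with $\lambda=0$ contribute nothing. Since
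$$|f(y)\cdot g(x)|\le\sum_{i=1}^d|f(y)\cdot\eta_i|\,|g(x)\cdot\xi_i|,$$
the term of $\Lambda_\cf(f,g)$ indexed by $Q$ is $\ls\lambda|Q|$. By \eqref{sparse}, $\Lambda_\cf(f,g)\ls\int_\rn(\vp(f)+\vp^*(g))$. For $B\ge1$ we have $\Lambda_\cf(f,g)=\Lambda_\cf(Bf,g/B)$ and $\vp^*(g/B)\le\vp^*(g)/B$. Taking $B$ to be a large constant, we obtain
$$\int_\rn F\cdot g\le C\int_\rn\vp(f)+\int_\rn\vp^*(g).$$
The conclusion follows from Lemma \ref{dual}(ii).
\end{proof}

\section{Singular integral characterizations of $\SA$}\label{s3}

We now prove the main theorem. A \emph{Calder\'on-Zygmund operator} is a bounded linear operator on real $L^2(\rn)$ with a standard kernel. The Riesz transforms are denoted by $R_1,\dots,R_n$, so that $R_1=H$ if $n=1$. Let
$$\cb f_Q:=\{(uf)_Q:\ u:Q\to[-1,1]\text{ is measurable}\}.$$
The first lemma is the convex body domination theorem of \cite[Section 3]{nptv17}.

\begin{lem}\label{nptv}
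Let $T$ be a Calder\'on-Zygmund operator. For every $f\in L_c^\infty$, there is a sparse family $\cf$ such that $Tf(x)\in C\sum_{Q\in\cf}\cb f_Q\chi_Q(x)$ for almost every $x$. The constant $C$ and the sparseness constant depend only on $T$, $n$ and $d$. In particular, $\int_\rn|Tf\cdot g|\le C\Lambda_\cf(f,g)$ for all $g\in L^\infty_c$.
\end{lem}

The next lemma uses Janson's device \cite{j78} of expanding the reciprocal of a kernel in a Fourier series.

\begin{lem}\label{janson}
If $\|\vp(R_1f)\|_{1,\infty}\ls\int_\rn\vp(f)$ for all $f\in L_c^\infty$, then $\vp\in\WA$.
\end{lem}

\begin{proof}
Let $\mathcal K(z)=c_nz_1|z|^{-n-1}$ be the kernel of $R_1$, and let $Q':=Q\pm2\ell(Q)e_1$. For $x\in Q'$ and $y\in Q$, the point $(x-y)/\ell(Q)$ lies in $\pm([1,3]\times[-1,1]^{n-1})$. On these two compact sets, $1/\mathcal K$ agrees with a smooth $8\mathbb Z^n$-periodic function. Expanding this function in sines and cosines and using the addition formulas, we get
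$$\frac1{|Q|\mathcal K(x-y)}=\sum_\nu c_\nu\alpha_\nu(x)\beta_\nu(y),\qquad x\in Q',\ y\in Q.$$
Here $\alpha_\nu$ and $\beta_\nu$ take values in $[-1,1]$, the $c_\nu$ depend only on $n$, and $\sum_\nu|c_\nu|^{1/2}<\infty$. Consequently,
$$f_Q=\sum_\nu c_\nu\alpha_\nu(x)R_1(\beta_\nu f\chi_Q)(x),\qquad x\in Q'.$$
Put $h_\nu:=\vp(R_1(\beta_\nu f\chi_Q))$, so that $\|h_\nu\|_{1,\infty}\ls\int_Q\vp(f)$. By \eqref{convex}, on $Q'$,
$$w_{f_Q}\ls\sum_\nu|c_\nu|h_\nu\ls\sup_\nu|c_\nu|^{1/2}h_\nu.$$
Applying \eqref{sup} and taking the infimum over $f$ with $f_Q=\xi$, we find that $[w_\xi]_{Q'}\ls\Gamma_Q(\xi)$. The same holds with $Q$ and $Q'$ interchanged. Hence, by \eqref{test} and \eqref{med}, for $\xi\neq0$,
$$[w_\xi]_Q\ls\Gamma_{Q'}(\xi)\ls m_{Q'}(w_\xi)\le2[w_\xi]_{Q'}\ls\Gamma_Q(\xi),$$
as required.
\end{proof}

The following lemma is a dual form of Stein's $L\log L$ theorem \cite{st69}.

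\begin{lem}\label{stein}
There are $\theta_0,c\in(0,1)$, depending only on $n$, with the following property. Let $E$ be a measurable subset of a cube $Q$ with $\theta:=|E|/|Q|\in(0,\theta_0]$, and let $Z$ be a measurable set with $|Z|\le|E|$. Then there are an index $j$ and a real function $h$ with $|h|\le\chi_{3Q\setminus Z}$ such that
$$|\{x\in E:\ |R_jh(x)|\ge c\log(1/\theta)\}|\ge c|E|.$$
\end{lem}

\begin{proof}
Put $\kappa:=\log(1/\theta)$; we take $\theta_0\le e^{-2}$, so that $\kappa\ge2$. For $\alpha\in(\theta,1)$, consider the maximal dyadic subcubes of $Q$ in which $E$ has density greater than $\alpha$. They cover almost all of $E$, and $E$ has density at most $2^n\alpha$ in each of them. Hence $|\{x\in Q:\ M\chi_E(x)>\alpha\}|\ge2^{-n}|E|/\alpha$, and so $\int_QM\chi_E\ge2^{-n}\kappa|E|$.

Let $b:=\chi_E-\theta\chi_Q$ and $b^+:=\sup_{t>0}|P_t*b|$, where $P_t$ is the Poisson kernel. Then $M\chi_E\ls b^++\theta$. By the Riesz transform characterization of $H^1(\rn)$ (see \cite{fs72}), $\|b^+\|_1\ls\|b\|_1+\sum_j\|R_jb\|_1$. Since $\|b\|_1\le2|E|$, it follows that
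$$\kappa|E|\ls|E|+\sum_{j=1}^n\|R_jb\|_1.$$
As $b$ is supported in $Q$ and has integral zero, $\int_{\rn\setminus3Q}|R_jb|\ls|E|$. By the Cauchy-Schwarz inequality and the $L^2$ bound for $R_j$,
$$\theta\int_{3Q}|R_j\chi_Q|\ls|E|\quad\text{and}\quad\int_Z|R_j\chi_E|\le|E|.$$
So, if $\theta_0$ is small, there is $j$ such that $\int_{3Q\setminus Z}|R_j\chi_E|\ge2c_1\kappa|E|$, where $c_1>0$ depends only on $n$. Put $h:=-\operatorname{sgn}(R_j\chi_E)\chi_{3Q\setminus Z}$. Since $R_j$ is skew-adjoint, $\int_ER_jh\ge2c_1\kappa|E|$.

The norm of $R_j$ on $L^\kappa(\rn)$ is $\ls\kappa$. Therefore
$$\left(\frac1{|E|}\int_E|R_jh|^2\right)^{1/2}\le|E|^{-1/\kappa}\|R_jh\|_\kappa\ls\kappa\,(3^n/\theta)^{1/\kappa}\ls\kappa.$$
For $E':=\{x\in E:\ |R_jh(x)|\ge c_1\kappa\}$, we conclude that
$$c_1\kappa|E|\le\int_{E'}|R_jh|\ls\kappa|E|^{1/2}|E'|^{1/2}.$$
Thus $|E|\ls|E'|$, and the lemma is proved.
\end{proof}

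\begin{thm}\label{main}
Let $\vp$ be as in Definition \ref{growth}. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $\vp\in\SA$.
\item[\rm(ii)] For every Calder\'on-Zygmund operator $T$, there is $C$ such that, for all $f\in L_c^\infty$,
$$\int_\rn\vp(x,Tf(x))\,dx\le C\int_\rn\vp(x,f(x))\,dx.$$
\item[\rm(iii)] There is $C$ such that, for all $j\in\{1,\dots,n\}$, $f\in L_c^\infty$ and $\lambda\in(0,\infty)$,
$$|\{x\in\rn:\ \vp(x,R_jf(x))>\lambda\}|\le\frac C\lambda\int_\rn\vp(x,f(x))\,dx.$$
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{nptv} and Corollary \ref{form} show that (i) implies (ii). Chebyshev's inequality shows that (ii) implies (iii).

Assume (iii). By Lemma \ref{janson}, $\vp\in\WA$. Fix $\xi\ne0$ and a cube $Q$, and write $w:=w_\xi$ and $m:=m_Q(w)$. By Lemma \ref{frozen}(i),
\begin{equation}\label{A}
[w]_Q+[w]_{3Q}\le Am,
\end{equation}
where $A>1$ is independent of $\xi$ and $Q$. For $t>A$, put
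$$E:=\{x\in Q:\ w(x)>tm\},\qquad\theta:=|E|/|Q|.$$
By \eqref{A}, $t\theta\le A$. We claim that, for all $t$ larger than a constant depending only on $n$ and $A$, this improves to
\begin{equation}\label{gain}
t\theta\ls\big(\log(t/A)\big)^{1-p}.
\end{equation}

We may assume that $\theta>0$. Put $\kappa:=\log(1/\theta)\ge\log(t/A)$. For large $t$ we have $\theta\le\theta_0$ and $c\kappa\ge1$, with $\theta_0$ and $c$ from Lemma \ref{stein}. Let
$$\tau:=3^nA/\theta,\qquad Z:=\{x\in3Q:\ w(x)>\tau m\}.$$
By \eqref{A}, $|Z|\le|E|$. Let $j$ and $h$ be given by Lemma \ref{stein}, and put $f:=h\xi$. Using \eqref{A} again, we obtain
\begin{align*}
\int_\rn\vp(f)\le\int_{3Q\setminus Z}w
&\le\int_0^{\tau m}|\{x\in3Q:\ w(x)>\alpha\}|\,d\alpha\\
&\le3^nm|Q|(1+A\log\tau)\ls\kappa m|Q|.
\end{align*}
On the other hand, $|R_jh|\ge c\kappa$ on a subset of $E$ of measure at least $c\theta|Q|$. On this subset, \eqref{lower} gives
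$$\vp(x,R_jf(x))\ge\vp(x,c\kappa\xi)\ge L^{-1}(c\kappa)^pw(x)>L^{-1}(c\kappa)^ptm.$$
Hence (iii) yields $\kappa^ptm\theta|Q|\ls\kappa m|Q|$, which proves \eqref{gain}.

Since $p>1$, \eqref{gain} allows us to fix $t$, independently of $\xi$ and $Q$, so that $t\theta\le2^{-n-3}A^{-1}$. By Lemma \ref{ainf}(ii), $(w_\xi)_Q\le2t\,m_Q(w_\xi)$ for all $\xi\ne0$ and all $Q$. Lemma \ref{frozen}(iii) now gives (i), and Theorem \ref{main} is proved.
\end{proof}

The two examples following Definition \ref{classes} give the solution of the problem of Muckenhoupt and Wheeden.

\begin{cor}\label{corMW}
Let $p\in(1,\infty)$.

{\rm(i)} A measurable function $w:\rn\to(0,\infty)$ satisfies \eqref{MW} for $T=R_1,\dots,R_n$ and all $f\in L_c^\infty$ if and only if $w\in A_p$. In particular, \eqref{MW} holds for the Hilbert transform if and only if $w\in A_p(\rr)$.

{\rm(ii)} A measurable function $W$ with values in the positive definite matrices satisfies
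$$\big\||W^{1/p}R_jf|\big\|_{L^{p,\infty}(\rn)}\le C\big\||W^{1/p}f|\big\|_{L^p(\rn)}$$
for all $j$ and all $f\in L_c^\infty$ if and only if $W$ is a matrix $A_p$ weight.
\end{cor}

For boundedness in norm, it is enough to control the levels below $\mu_Q:=\max\{1,|Q|^{-1}\}$ on each cube $Q$. The hypothesis of the next theorem combines H\"ast\"o's anisotropic condition (A1) from \cite{h23} with the usual decay condition (A2). For the scalar theory under such conditions, see \cite{ch18}.

\begin{thm}\label{local}
Let $\vp$ be as in Definition \ref{growth}. Suppose that there are $\beta\in(0,1]$ and a bounded integrable function $\omega\ge0$ such that, for every cube $Q$ and all $x,y\in Q$,
\begin{equation}\label{A12}
\vp(x,\beta\xi)\le\vp(y,\xi)+\omega(x)+\omega(y)\quad\text{whenever}\quad\vp(y,\xi)\le\mu_Q.
\end{equation}
Then every Calder\'on-Zygmund operator $T$ satisfies $\|Tf\|_{L^\vp}\le C\|f\|_{L^\vp}$ for all $f\in L_c^\infty$, where $\|f\|_{L^\vp}:=\inf\{\alpha>0:\ \int_\rn\vp(f/\alpha)\le1\}$.
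\end{thm}

\begin{proof}
Let $K_\mu(x):=\{\xi:\ \vp(x,\xi)\le\mu\}$. For $0<\mu\le\nu$, the type conditions give
\begin{equation}\label{levels}
K_\nu(x)\subset C(\nu/\mu)^{1/p}K_\mu(x),\qquad K_\mu(x)\subset C(\mu/\nu)^{1/q}K_\nu(x).
\end{equation}
By \eqref{A12} and convexity,
\begin{equation}\label{points}
K_\mu(y)\subset CK_\mu(x)\quad\text{if}\quad x,y\in Q\quad\text{and}\quad\omega(x)+\omega(y)\le\mu\ls\mu_Q.
\end{equation}

Let $f,g\in L^\infty_c$ satisfy $\int_\rn\vp(f)\le1$ and $\int_\rn\vp^*(g)\le1$. Put $G:=\vp(f)+\vp^*(g)+\omega$ and $s:=\max\{1/p,1/q'\}<1$. Fix a cube $Q$ with $\lambda:=\langle G\rangle_{s,Q}>0$. Then $\lambda\le G_Q\ls\mu_Q$, and there is $z\in Q$ with $\omega(z)\le\lambda$. Let $x,y\in Q$. We use \eqref{levels} to change the level, and \eqref{points}, at the levels $\lambda+\omega(y)$ and $\lambda+\omega(x)$ respectively, to change the point. This gives
\begin{align*}
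f(y)\in K_{\lambda+G(y)}(y)&\subset C\big(1+G(y)/\lambda\big)^{1/p}K_\lambda(z),\\
K_\lambda(z)&\subset C\big(1+G(x)/\lambda\big)^{-1/q}K_{\lambda+G(x)}(x).
\end{align*}
For $\xi\in K_{\lambda+G(x)}(x)$, Young's inequality gives $|\xi\cdot g(x)|\le2(\lambda+G(x))$. Hence
$$|f(y)\cdot g(x)|\ls\lambda\big(1+G(y)/\lambda\big)^{s}\big(1+G(x)/\lambda\big)^{s}.$$
The mean of $(1+G/\lambda)^s$ over $Q$ is at most $2$. By \eqref{sparse}, $\Lambda_\cf(f,g)\ls\int_\rn G\ls1$ for every sparse $\cf$. Thus, by Lemma \ref{nptv}, $\int_\rn|Tf\cdot g|\le B$ for a constant $B$.

For any $g\in L_c^\infty$ with $\rho:=\int_\rn\vp^*(g)<\infty$, we apply this to $g/(1+\rho)$ and get $\int_\rn|Tf\cdot g|\le B(1+\rho)$. By Lemma \ref{dual}(ii), $\int_\rn\vp(Tf/B)\le1$. The theorem follows by homogeneity.
\end{proof}

For example, \eqref{A12} holds with $\omega=0$ for $\vp(x,\xi)=|\xi|^p+|V(x)\xi|^q$, if the matrix function $V$ is bounded and H\"older continuous of order $\alpha\ge n(1/p-1/q)$. Indeed, $|\xi|^p\le\mu_Q$ then implies $|(V(x)-V(y))\xi|^q\ls|\xi|^p$ for $x,y\in Q$.

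\section{The maximal function and the Lusin area function characterizations}\label{s4}

For the operators of this section, the weak type inequality can hold outside $\SA$. We begin with the maximal function
$$M_\vp f(x):=\sup_{Q\ni x}\ \sup_{\xi\in\cb f_Q}\vp(x,\xi).$$
If $d=1$, then $M_\vp f=\vp(Mf)$. If $\vp(x,\xi)=|W(x)^{1/p}\xi|^p$, then $(M_\vp f)^{1/p}$ is comparable to the Christ-Goldberg maximal function
$$\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)^{1/p}f(y)|\,dy.$$
For scalar weights, part (i) of the next theorem is Sweeting's theorem \cite{sw24}. For matrix weights, part (ii) is contained in \cite{cg01,g03}.

\begin{thm}\label{maxthm}
Let $\vp$ be as in Definition \ref{growth}.

{\rm(i)} $\|M_\vp f\|_{1,\infty}\ls\int_\rn\vp(f)$ for all $f\in L_c^\infty$ if and only if $\vp\in\WA$.

{\rm(ii)} $\int_\rn M_\vp f\ls\int_\rn\vp(f)$ for all $f\in L_c^\infty$ if and only if $\vp\in\SA$.
\end{thm}

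\begin{proof}
Both conditions are necessary, since $M_\vp(f\chi_Q)\ge w_{f_Q}\chi_Q$.

Let $\vp\in\WA$. Every cube is contained in a cube of comparable size from one of $3^n$ shifted dyadic grids. By the upper type of $\vp$ and monotone convergence, it suffices to estimate, uniformly in $N$, the function $M_\vp^Nf$ defined by using only the cubes of one grid with side length at most $2^N$.

We select a family $\cf$, starting with the cubes of side length $2^N$ on which $f$ is not almost everywhere zero. For a selected cube $Q$, let $\xi_{Q,i}$ and $\eta_{Q,i}$ be the vectors of Proposition \ref{basis} at the level $\lambda_Q:=\langle\vp(f)\rangle_{s,Q}>0$. The function $u^Q:=\sum_i|f\cdot\eta_{Q,i}|$ has mean at most a constant $B$ over $Q$. Select the maximal dyadic cubes $P\subset Q$ with $(u^Q)_P>2B$, and continue. These cubes fill at most half of $Q$, so $\cf$ is sparse.

Let $P$ be a dyadic cube with $\ell(P)\le2^N$ on which $f$ is not almost everywhere zero, and let $Q$ be the smallest selected cube containing it. Then $(u^Q)_P\le2B$. Hence every $\xi\in\cb f_P$ has the form $\sum_ic_i\xi_{Q,i}$ with $\sum_i|c_i|\le2B$. By \eqref{convex},
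$$M_\vp^Nf\ls\sup_{Q\in\cf}\ \max_{1\le i\le d}\ w_{\xi_{Q,i}}\chi_Q.$$
Now \eqref{sup}, Proposition \ref{basis}(i) and \eqref{sparse} give
$$\|M_\vp^Nf\|_{1,\infty}\ls\sum_{Q\in\cf}\sum_{i=1}^d|Q|[w_{\xi_{Q,i}}]_Q\ls\sum_{Q\in\cf}\lambda_Q|Q|\ls\int_\rn\vp(f).$$
If $\vp\in\SA$, the same chain holds with the $L^1$ norm and the means $(w_{\xi_{Q,i}})_Q$.
\end{proof}

For the rest of the paper, $d=1$, so that $w_t=\vp(\cdot,t)$ for $t\in(0,\infty)$. Fix a real, nonzero function $\phi\in C_c^\infty(B(0,1))$ with integral zero, put $\phi_t:=t^{-n}\phi(\cdot/t)$, and define the \emph{Lusin area function} by
$$Sf(x):=\left(\int_0^\infty\int_{|y-x|<t}|f*\phi_t(y)|^2\,\frac{dy\,dt}{t^{n+1}}\right)^{1/2}.$$
The next lemma carries the computation of \cite[Theorem 2.7]{lhy12} over to weak $L^1$, where the triangle inequality is not available. It is also related to the sublinearity of Choquet integrals with respect to dyadic Hausdorff content \cite{a88}.

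\begin{lem}\label{weakcake}
Let $\vp$ be of upper type $q\le2$. Let $\cf$ be a finite family of dyadic cubes, let $a_Q>0$ for $Q\in\cf$, and put $F:=(\sum_{Q\in\cf}a_Q^2\chi_Q)^{1/2}$. Then
$$\|\vp(F)\|_{1,\infty}\ls\int_0^\infty\big\|w_t\chi_{\{F>t\}}\big\|_{1,\infty}\,\frac{dt}t\ls\sum_{Q\in\cf}\|w_{a_Q}\chi_Q\|_{1,\infty}.$$
\end{lem}

\begin{proof}
By the upper type, $\vp(F)\ls\sup_{k\in\mathbb Z}w_{2^{k-1}}\chi_{\{F>2^k\}}$. The $k$th function in this supremum is at most $w_t\chi_{\{F>t\}}$ for every $t\in[2^{k-1},2^k]$. So the first inequality follows from \eqref{sup}.

For $Q\in\cf$, put
$$\Sigma_Q:=\sum_{P\in\cf,\,P\supseteq Q}a_P^2,\qquad I_Q:=\{t>0:\ \Sigma_Q-a_Q^2\le t^2<\Sigma_Q\}.$$
If $F(x)>t$, then the largest $Q\in\cf$ with $x\in Q$ and $\Sigma_Q>t^2$ satisfies $t\in I_Q$. Thus $\{F>t\}$ is covered by the cubes $Q$ with $t\in I_Q$. By \eqref{sup} and the type conditions, the integral in the statement is at most
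$$\sum_{Q\in\cf}\int_{I_Q}\|w_t\chi_Q\|_{1,\infty}\frac{dt}t
\le L\sum_{Q\in\cf}\|w_{a_Q}\chi_Q\|_{1,\infty}
\left\{\int_0^{a_Q}\Big(\frac t{a_Q}\Big)^p\frac{dt}t+\int_{I_Q}\Big(\frac t{a_Q}\Big)^2\frac{dt}t\right\}.$$
The expression in braces equals $1/p+1/2$.
\end{proof}

We also need a counterpart of Lemma \ref{stein}.

\begin{lem}\label{areatest}
{\rm(i)} If $f\in L_c^\infty$ is nonnegative and supported in a cube $Q$, then $f_Q\ls Sf$ on $Q$.

{\rm(ii)} There are $\theta_0,c\in(0,1)$, depending only on $n$ and $\phi$, with the following property. If $E\subset Q$ and $\theta:=|E|/|Q|\in(0,\theta_0]$, then there is $h$ with $|h|\le\chi_{Q\setminus E}$ almost everywhere and
$$\big|\big\{x\in E:\ Sh(x)\ge c\sqrt{\log(1/\theta)}\big\}\big|\ge c|E|.$$
\end{lem}

\begin{proof}
(i) Choose a ball $B(z_0,2\delta)\subset B(0,1)$ on which $\phi$ has one sign and is bounded away from zero. Let $D:=\delta^{-1}\operatorname{diam}Q$, $x\in Q$, $t\in[D,2D]$ and $y\in B(x+tz_0,\delta t)$. Then $|y-x|<t$, and $(y-z)/t\in B(z_0,2\delta)$ for all $z\in Q$. Hence $f_Q\ls|f*\phi_t(y)|$. Integration over these $(y,t)$ gives (i).

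(ii) Put $b:=2^{n+1}$ and $\theta_0:=1/b$. Let $N$ be the largest integer with $b^{-N}\ge\theta$, so that $N\sim\log(1/\theta)$. For $1\le k\le N$, let $\mathcal P_k$ consist of the maximal dyadic subcubes of $Q$ in which $E$ has density greater than $b^{-k}$, and let $\Omega_k$ be their union. Put $\Omega_0:=E$. The sets $\Omega_k$ increase, up to null sets. For $P\in\mathcal P_k$,
$$|P\cap\Omega_{k-1}|\le b^{k-1}|P\cap E|\le2^nb^{-1}|P|=|P|/2.$$
The sets $G_{k,P}:=P\setminus\Omega_{k-1}$ are pairwise disjoint and lie in $Q\setminus E$, up to null sets. By (i), $S\chi_{G_{k,P}}\gtrsim1$ on $P$.

Almost every point of $E$ lies in a cube of each $\mathcal P_k$. So we can choose finitely many pairs $(k,P)$, and a set $E_1\subset E$ with $|E_1|\ge|E|/2$, such that each point of $E_1$ lies in $P$ for $N$ of these pairs. Let $h:=\sum\varepsilon_{k,P}\chi_{G_{k,P}}$, summed over these pairs, with independent random signs. Since $Sh(x)$ is a Hilbert space norm of a linear function of $h$, for $x\in E_1$ we have
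$$\mathbb E\,(Sh(x))^2=\sum(S\chi_{G_{k,P}}(x))^2\gtrsim N,\qquad
\mathbb E\,(Sh(x))^4\le3\big(\mathbb E\,(Sh(x))^2\big)^2.$$
These quantities are finite for almost every $x$, because $S$ is bounded on $L^2(\rn)$. By the Paley-Zygmund inequality, $(Sh(x))^2$ is at least half of its expectation with probability at least $1/12$. By Fubini's theorem, for some choice of signs this happens on a subset of $E_1$ of measure at least $|E_1|/12$.
\end{proof}

\begin{thm}\label{areathm}
Let $\vp$ be as in Definition \ref{growth}, with $d=1$, and consider the inequality
\begin{equation}\label{weakS}
\|\vp(Sf)\|_{1,\infty}\le C\int_\rn\vp(f),\qquad f\in L_c^\infty.
\end{equation}

{\rm(i)} If $\vp$ is of upper type $q\le2$, then \eqref{weakS} holds if and only if $\vp\in\WA$.

{\rm(ii)} If $\vp$ is of lower type $p>2$, then \eqref{weakS} holds if and only if $\vp\in\SA$.

\noindent In particular, \eqref{MW} with $T=S$ is equivalent to $w\in A_p^*$ for $p\in(1,2]$, and to $w\in A_p$ for $p\in(2,\infty)$.
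\end{thm}

\begin{proof}
We first prove sufficiency, starting from a sparse bound of the kind introduced by Lerner \cite{l11}. For a dyadic cube $P$, let
$$\gamma_P^2:=\int_{\ell(P)/2}^{\ell(P)}\int_{3P}|f*\phi_t(y)|^2\,\frac{dy\,dt}{t^{n+1}}.$$
The function $(\sum_P\gamma_P^2\chi_P)^{1/2}$ dominates $Sf$. It is in turn dominated by the area function with aperture $5\sqrt n$, which is of weak type $(1,1)$. Let $S_Nf$ be the same expression restricted to the cubes $P\subset[-2^N,2^N)^n$ with $2^{-N}\le\ell(P)\le2^N$; only these cubes are used below. It suffices to estimate $S_Nf$ uniformly in $N$.

Put $a_Q:=(|f|)_{5Q}$, and select the cubes of side length $2^N$. Inside a selected cube $Q$, select the maximal cubes $P$ with
$$\sum_{P\subseteq P'\subseteq Q}\gamma_{P'}^2>Ba_Q^2,$$
and continue. For $P'\subseteq Q$, the number $\gamma_{P'}$ depends only on $f\chi_{5Q}$. By the weak type $(1,1)$, the new cubes therefore fill at most half of $Q$, if $B$ is a large constant. We obtain a finite sparse family $\cf$, from which we discard the cubes with $a_Q=0$, such that
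$$S_Nf\le\sqrt B\,F,\qquad F:=\Big(\sum_{Q\in\cf}a_Q^2\chi_Q\Big)^{1/2}.$$
The family $\cf':=\{5Q:\ Q\in\cf\}$ is sparse as well.

Since $F\le\sum_{Q\in\cf}a_Q\chi_{5Q}$, we have $\int_\rn F|g|\le\Lambda_{\cf'}(f,g)$. So, if $\vp\in\SA$, Corollary \ref{form} gives $\int_\rn\vp(F)\ls\int_\rn\vp(f)$, and \eqref{weakS} follows.

Now let $\vp\in\WA$ and $q\le2$. Apply Proposition \ref{basis} to the cube $5Q$ at the level $\lambda:=\langle\vp(f)\rangle_{s,5Q}$. Since $\xi_1\eta_1=1$, we get $a_Q\ls|\xi_1|$, and hence $[w_{a_Q}]_{5Q}\ls[w_{\xi_1}]_{5Q}\ls\lambda$. By Lemma \ref{weakcake} and \eqref{sparse},
$$\|\vp(F)\|_{1,\infty}\ls\sum_{Q\in\cf}|5Q|\langle\vp(f)\rangle_{s,5Q}\ls\int_\rn\vp(f),$$
and \eqref{weakS} follows again.

Conversely, assume \eqref{weakS}. Applying it to $|f|\chi_Q$ and using Lemma \ref{areatest}(i), we see that $\vp\in\WA$. This finishes the proof of (i).

Let, in addition, $p>2$. Let $\xi$, $Q$, $w$, $m$, $A$, $E$, $\theta$ and $\kappa$ be as in the proof of Theorem \ref{main}, with $t$ large and $\theta>0$. Take $h$ from Lemma \ref{areatest}(ii), and put $f:=h\xi$. By \eqref{A},
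$$\int_\rn\vp(f)\le\int_{Q\setminus E}w\le m|Q|(1+A\log t)\ls\kappa m|Q|.$$
By \eqref{lower}, $\vp(Sf)\gtrsim\kappa^{p/2}tm$ on a set of measure at least $c\theta|Q|$. Hence \eqref{weakS} gives
$$t\theta\ls\kappa^{1-p/2}\le\big(\log(t/A)\big)^{1-p/2},$$
which tends to $0$ as $t\to\infty$, uniformly in $\xi$ and $Q$. Lemmas \ref{ainf}(ii) and \ref{frozen}(iii) now show that $\vp\in\SA$, and Theorem \ref{areathm} is proved.
\end{proof}

\begin{rem}\label{endpoint}
The assumption $p>1$ cannot be dropped from Theorem \ref{main} or Theorem \ref{maxthm}(i). Let $n=p=1$. Then \eqref{MW} holds for the Hilbert transform with $w(x)=|x|^{-1}\notin A_1$; see \cite{mw77}.

On the other hand, the condition $A_1^*$, namely $[w]_I\ls\operatorname{ess\,inf}_Iw$ for all intervals $I$, is not sufficient for $M$ or for $H$. Let $J_k:=\{x:\ |x-4^k|<4^k/2\}$ and
$$w(x):=1+\sum_{k\ge1}\frac{4^k}{|x-4^k|}\chi_{J_k}(x).$$
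If $I$ lies in the closure of some $J_k$, the $A_1^*$ estimate on $I$ follows from that for $|x|^{-1}$. Otherwise $\operatorname{ess\,inf}_Iw=1$. In this case, for $\lambda>5$, the set $J_k\cap\{w>\lambda\}$ has measure $2\cdot4^k/(\lambda-1)$, and it meets $I$ only if $4^k\le4|I|$. Hence $[w]_I\ls1$, and so $w\in A_1^*$. But, for $f=\chi_{[0,1]}$, both $wMf$ and $w|Hf|$ are bounded below by a positive constant on $\bigcup_k(4^k-1,4^k+1)$, a set of infinite measure.
\end{rem}

\end{document}
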